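\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\p}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[A Darboux theorem for generic symbols]{A Darboux Theorem for Generic Symbols in Sub-Riemannian Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cartan curvature of a sub-Riemannian manifold is defined when the symbol is the same at all points. We study this assumption for a generic symbol of large rank $r$ and step $s$. In steps $2$, $3$ and $4$ it forces the distribution to be flat, provided the dimension of the last layer lies between $Cr^{s-2}$ and $\frac{r^s}{s(s+1)}-Cr^{s-1}$. The upper threshold is asymptotically sharp, and the statement fails in every sufficiently large step. In every step, and in all but a vanishing proportion of dimensions, the distributions depend on finitely many parameters. In the flat range we classify all sub-Riemannian structures with constant metric symbol, and the constant curvature models among them.
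\end{abstract}

\maketitle

\section{Introduction}

All tangent spaces of a Riemannian manifold are isometric, and the curvature measures how far the manifold is from this common model. In sub-Riemannian geometry the tangent space is replaced by a Carnot group, whose Lie algebra is called the symbol. Symbols have continuous moduli and may vary from point to point. The theories of Tanaka \cite{Tan} and Morimoto \cite{Mor} therefore assume that the symbol is constant. Under this assumption Alekseevsky, Medvedev and Slov\'ak \cite{AMS} described the curvature by Lie algebra cohomology, and classified the constant curvature models for maximally symmetric contact symbols and for free 2-step symbols. Other highly symmetric models were studied by Grong \cite{Gro}.

Contact and free distributions have constant symbol automatically. When the symbol has moduli, its constancy is a system of partial differential equations on the distribution. One solution is the Carnot group, and the first question is whether there are others. The closest results are the following.
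\begin{itemize}
\item There are no others for the Heisenberg and Engel symbols, by the theorems of Darboux and Engel, or for most nilradicals of parabolic subalgebras \cite{Yam}. These are discrete families of symbols.
\item Generic 2-step symbols have very few symmetries \cite{Pan,GKMV}; see \cite{Kru} for recent results on prolongations in higher step. This concerns the first cohomology, whereas flatness depends on the second.
\item A manifold with constant symbol need not be locally bi-Lipschitz equivalent to its tangent group \cite{LOW}, although it is countably rectifiable by that group \cite{LY}.
\end{itemize}
The aim of this paper is to study the question for generic symbols.

Let $D\subset TM$ be a smooth bracket generating distribution. It has \emph{constant symbol} $\m=\g_{-s}\op\dots\op\g_{-1}$ if each graded tangent algebra $\gr T_xM$ is isomorphic to $\m$. It is \emph{flat} if it is locally diffeomorphic to the left-invariant distribution $\g_{-1}$ on the simply connected group $N$ of $\m$. A metric on $D$ has \emph{constant metric symbol} $(\m,\sigma)$ if the isomorphisms can be chosen to carry it to a fixed inner product $\sigma$ on $\g_{-1}$.

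Let $L=\bigoplus_{q\ge1}L_q$ be the free Lie algebra on a space $V=L_1$ of dimension $r$. We call $q$ the \emph{length}, and put $\ell_q=\dim L_q=r^q/q+O(r^{q/2})$. For $s\ge2$, a surjection $w=(w_1,\dots,w_k)\colon L_s\to Z=\R^k$ defines a \emph{symbol of type $(r,s,k)$}:
\[
\m=L/I=L_1\op\dots\op L_{s-1}\op Z,\qquad I=R\op L_{>s},\quad R=\ker w .
\]
The word \emph{generic} refers to a non-empty Zariski open set of maps $w$. These are the symbols which a generic distribution has at a generic point.

Our main result, Theorem \ref{T:darboux}, is a Darboux theorem for such symbols. \emph{If $s\le4$ and
\begin{equation}\label{E:range}
Cr^{s-2}\ \le\ k\ \le\ \frac{r^s}{s(s+1)}-Cr^{s-1},
\end{equation}
then every distribution with a constant generic symbol of type $(r,s,k)$ is flat.} Here and below $C$ depends only on $s$. In step two the theorem covers every corank from an absolute constant up to $r^2/6-O(r)$.

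Theorem \ref{T:nonflat} shows the limits of this statement. Above the threshold $r^s/(s(s+1))+O(r^{s-1})$ every symbol has non-flat distributions. For $s\ge3$ the order of the lower bound in \eqref{E:range} is also optimal. Some bound on the step is necessary as well. Nevertheless, by Theorem \ref{T:finite}, \emph{in every step and for all but a proportion $O(1/r)$ of the values of $k$, the distributions with a constant generic symbol depend on finitely many parameters.}

We do not optimize $C$, so the results concern large rank. We do not decide flatness near the threshold, for bounded corank in step two, or within \eqref{E:range} for finitely many steps $s\ge5$.

The paper is arranged as follows. Section \ref{S:cartan} recalls known facts on Cartan connections. Section \ref{S:cohom} is algebraic and computes the relevant cohomology in all steps. For $s=2$ this is a Lie analogue of Shafarevich's theorem on commutative algebras of class two \cite{Sha}, and of the triviality of negative tangents in \cite{Jel}.

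Section \ref{S:darboux} contains the Darboux theorem and the counterexamples, and Section \ref{S:finite} contains the finiteness theorem. In Section \ref{S:const} we classify the metrics and the constant curvature models, and describe the closed manifolds. Two general position lemmas are proved in the appendix.

\section{Cartan connections associated with distributions}\label{S:cartan}

The facts in this section are standard; see \cite{Tan,Yam,CS}. Let $\Der_0$ be the algebra of graded derivations of $\m$. Let $E\in\Der_0$ act as $q$ on $\g_{-q}$, and put $\bar\g=\m\op\R E$. We give $E$ length $0$, so that a cochain has homogeneity $j$ if it lowers the length by $j$.

A distribution with constant symbol $\m$ has local \emph{adapted coframes}. These are $\m$-valued one-forms which respect the filtrations and induce isomorphisms $\gr T_xM\to\m$ of Lie algebras.

If $\Der_0=\R E$, an adapted coframe extends to a Cartan connection $\omega$ of type $(\bar\g,\R_+)$, whose curvature function $\kappa$ takes values in $C^2_{>0}(\m,\bar\g)$. Adding to $\omega$ a term $\varphi$ of homogeneity $j$ changes $\kappa$ by $\p\varphi$ and by terms of higher homogeneity. We may therefore assume that $\kappa$ takes values in a fixed graded complement $\mathcal N$ to $\operatorname{im}\p$. The vector fields $\hat x=\omega^{-1}(x)$ satisfy
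\begin{gather}
[\hat x,\hat y]=\omega^{-1}\big([x,y]-\kappa(x,y)\big),\label{E:comm}\\
\p\kappa(x,y,z)+\sum_{\rm cyc}\hat x\,\kappa(y,z)=-\sum_{\rm cyc}\kappa(\kappa(x,y),z).\label{E:bianchi}
\end{gather}
By the Bianchi identity \eqref{E:bianchi}, the lowest component of $\kappa$ is a cocycle. This gives the first of the following statements.

\begin{prop}\label{P:known}\
\begin{enumerate}
\item If $\Der_0=\R E$ and $H^2_{>0}(\m,\bar\g)=0$, then every distribution with constant symbol $\m$ is flat.
\item If $\Der_0=\R E$ and $H^1_{>0}(\m,\bar\g)=0$, then $\bar\g$ is the symmetry algebra of the flat distribution. Its local automorphisms with connected domain are restrictions of elements of $N\rtimes\Aut_{\gr}(\m)$.
\item For any symbol and any adapted coframe $\theta$ of a flat distribution, the homogeneity one part of $d\theta+\frac12[\theta,\theta]$ lies in $\p C^1_1(\m,\m\op\Der_0)$.
\end{enumerate}
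\end{prop}

Since $L$ is free, every $\m$-module $A$ satisfies the Hopf formula
\begin{equation}\label{E:hopf}
H^2(\m,A)=\Hom_L(I,A)\big/\Der(L,A)|_I .
\end{equation}
A module map $h$ corresponds to the cocycle $h([\iota x,\iota y]-\iota[x,y])$, where $\iota\colon\m\to L$ is a graded linear section.

\section{Cohomologies related to generic symbols}\label{S:cohom}

In this section and in the appendix we work over $\C$. The conclusions are rank conditions, so they also hold for generic real $w$. We assume that $r$ is large compared with $s$; otherwise \eqref{E:range} is empty for large $C$.

\subsection{Generalities}
We view $L$ inside the tensor algebra of $V$ and use basic facts on free Lie algebras from \cite{Reu}. Put $\GL=\GL(V)$ and $L_0=\C E$. Let $\Pi\colon V^{\ot q}\to L_q$ be the Dynkin projection. For a subspace $H\subset V$, let $L(H)$ be the subalgebra generated by $H$.

If the annihilators of $H_0,\dots,H_s\subset H$ form a direct sum in $H^*$, then
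\begin{equation}\label{E:cover}
L_q(H)=\sum_{i=0}^sL_q(H_i)\qquad(1\le q\le s).
\end{equation}
Indeed, in a suitable basis of $H$ the $H_i$ omit disjoint sets of basis vectors, and any word of length $q$ avoids one of these sets.

Define the modules of syzygies
\[
Y_{q+1}=\ker\big([\ ,\ ]\colon V\ot L_q\to L_{q+1}\big),\qquad Y=Y_{s+1}.
\]
Their elements satisfy $\sum v_ix_i=\sum x_iv_i$, so they are cyclically invariant tensors. The dimension of $Y$ is
\[
d(r)=r\ell_s-\ell_{s+1}=\frac{r^{s+1}}{s(s+1)}+O(r^s).
\]
Let $u\in V$ and $x=\sum v_i\ot a_i\in L_s(H)$. Extend $\ad$ multiplicatively to the tensor algebra. Then $[x,u]=\sum[v_i,\ad_{a_i}u]$, and so
\begin{equation}\label{E:syz}
y(u,x)=u\ot x+\sum v_i\ot\ad_{a_i}u\ \in Y .
\end{equation}
Here $v_i\in H$ and $\ad_{a_i}u\in[H,L_{s-1}]$.

The map $B=1\ot w\colon Y\to V\ot Z$ has kernel $Y\cap(V\ot R)$. It is onto if and only if $[V,R]=L_{s+1}$, that is, if and only if $R$ generates the ideal $I$.

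We call a linear map $\alpha\colon L_q\to L_p$, $p\ge1$, \emph{local} if $\alpha(L_q(H))\subset L_p(H)$ for all $H\subset V$. For any $\alpha$ we define
\[
F_\alpha\colon Y_{q+1}\to L_{p+1},\qquad F_\alpha\Big(\sum v_i\ot x_i\Big)=\sum[v_i,\alpha x_i].
\]
Thus $F_\alpha=0$ if and only if there is $\alpha_1\colon L_{q+1}\to L_{p+1}$ with $\alpha_1[v,x]=[v,\alpha x]$. Let $K_p$ be the space of local maps $\alpha\colon L_s\to L_p$ with $F_\alpha=0$, and put $K_0=0$.

For $\xi\in V^*$, let $\delta_\xi\colon L\to L\op\C E$ be the derivation with $\delta_\xi v=\xi(v)E$. Its restriction to $L_s$ is local. Applying it to $\sum[v_i,x_i]=0$ gives
\begin{equation}\label{E:delta}
F_{\delta_\xi}=-s\,(\xi\ot1)\quad\text{on }Y.
\end{equation}
Finally, with $\mu$ the M\"obius function, put
\[
\nu_s=(s-2)!-\frac1{s^2}\sum_{j\mid s}\mu(j)^2\,j^{s/j}\,(s/j)!\,.
\]
Then $\nu_2=\nu_3=\nu_4=0$, $\nu_5=1$, $\nu_6=2$, and $\nu_s\sim(s-2)!/s$.

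\begin{lem}\label{L:local}
Let $1\le p<s$.
\begin{enumerate}
\item $L_p\cap(H\ot V^{\ot(p-1)})=L_p(H)$.
\item The local maps $L_s\to L_p$ form a space of dimension at most $s!\,r^{s-p}$.
\item If $\alpha\colon L_s\to L_{s-1}$ is local, then $F_\alpha(\sum v_i\ot x_i)=\sum\Theta(v_i)x_i$ for some linear map $\Theta\colon V\to\End_\GL(L_s)$.
\item $K_{s-1}\cong V^*\ot\Hom_\GL(L_s,Y_s)$, and this space has dimension $r\nu_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $x$ lie in the intersection and let $\xi\in H^\perp$. Adjoin a generator $u$ and apply to $x$ the derivation $v\mapsto\xi(v)u$. A Lie element linear in $u$ is determined by its words beginning with $u$, so the result is zero. Hence $x$ is annihilated by every element of $\mathfrak{gl}(V)$ vanishing on $H$. Taking a projection with kernel $H$ gives $x\in L_p(H)$.

(2) For independent vectors $v_1,\dots,v_s$, locality gives
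\[
\alpha\Pi(v_1\cdots v_s)=\sum c_{i_1\dots i_p}(v)\,v_{i_1}\cdots v_{i_p}.
\]
The coefficients are regular outside a set of codimension at least two, so they are polynomials. If $i$ occurs $j$ times among the indices, the coefficient is homogeneous of degree $1-j$ in $v_i$. Thus only distinct indices occur, and each coefficient is a multilinear form in the remaining vectors. In other words,
\[
\alpha=\sum_{g\in\mathfrak S_s}(\tau_g\ot1)\,g,\qquad\tau_g\in(V^*)^{\ot(s-p)}.
\]

(3) For a submodule $A\subset V^{\ot s}$, the map $T\mapsto(1\ot T)|_Y$ is a bijection
\begin{equation}\label{E:frob}
\Hom_\GL(L_s,A)\to\Hom_\GL(Y,V\ot A).
\end{equation}
It is injective by \eqref{E:syz}. It is surjective because an equivariant map on $Y$ is a combination of permutations, and by cyclic invariance these can be taken to fix the first slot. By the proof of (2), $F_\alpha$ is a sum of equivariant maps $Y\to V\ot L_s$, each followed by a contraction $\xi\ot1$. Now apply \eqref{E:frob} with $A=L_s$.

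(4) By the proof of (2), the local maps $L_s\to L_{s-1}$ form the module $V^*\ot\Hom_\GL(L_s,V\ot L_{s-1})$, where $\xi\ot T$ acts as $(\xi\ot1)T$. The condition $F_\alpha=0$ says that $(1\ot\alpha)Y\subset Y_s$. Apply \eqref{E:frob} with $A=V\ot L_{s-1}$ and exchange the first two slots. This identifies the admissible $T$ with $\Hom_\GL(Y,V\ot Y_s)$, which is $\Hom_\GL(L_s,Y_s)$ by \eqref{E:frob} again.

In terms of power sums, the character of $L_q$ is $\chi_q=\frac1q\sum_{j|q}\mu(j)p_j^{q/j}$, and that of $Y_s$ is $p_1\chi_{s-1}-\chi_s$. The monomials in the $p_j$ are orthogonal, and $\langle p_j^i,p_j^i\rangle=j^ii!$. Hence $\langle\chi_s,p_1\chi_{s-1}-\chi_s\rangle=\nu_s$.
\end{proof}

\begin{lem}\label{L:two}
Let $1\le p<s$. Suppose that the maps $\alpha_i\colon L_{s+i}\to L_{p+i}$, $i=0,1,2$, satisfy $\alpha_{i+1}[v,x]=[v,\alpha_ix]$ for $i=0,1$. Then $\alpha_0=0$.
\end{lem}

\begin{proof}
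Write $V=H\op\C u$. Let $P$ be the homomorphism of tensor algebras which fixes $H$ and kills $u$. Define $Q$ by $Q(au)=P(a)$ and $Q(av)=0$ for $v\in H$. For $a$ of positive length we have $Q[a,u]=P(a)$ and $Q[v,a]=vQ(a)$. Define
\[
\beta\colon H^{\ot(s-1)}\to H^{\ot(p-1)},\qquad\beta(a)=Q\alpha_0(\ad_au).
\]
Applying $Q\alpha_1$ to $[x,u]=\ad_xu$ and $Q\alpha_2$ to $[x',u]=\ad_{x'}u$, we find
\[
P\alpha_0x=(1\ot\beta)x,\qquad P\alpha_1x'=(1\ot1\ot\beta)x'
\]
for $x\in L_s(H)$ and $x'\in L_{s+1}(H)$. For $x'=vx-xv$ these identities give
\[
(1\ot1\ot\beta)(xv)=\big((1\ot\beta)x\big)v .
\]
The contractions of elements of $L_s(H)$ in the first slot span $H^{\ot(s-1)}$. Hence $1\ot\beta=\beta\ot1$ on $H^{\ot s}$. Using this $p$ times,
\[
v_1\cdots v_p\,\beta(v_{p+1}\cdots v_{p+s-1})=\beta(v_1\cdots v_{s-1})\,v_s\cdots v_{s+p-1}.
\]
Slot number $p$ contains $v_p$ on the left and $v_s$ on the right, so $\beta=0$.

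Thus $\alpha_0(L_s(H))$ lies in the two-sided ideal generated by $u$, for every $u\notin H$. Taking $p+1$ independent vectors $u$ gives $\alpha_0(L_s(H))=0$. The spaces $L_s(H)$ span $L_s$.
\end{proof}

\subsection{The second cohomology}

\begin{thm}\label{T:cohom}
For every $s\ge2$ there is a constant $C$ with the following property. If $k$ satisfies \eqref{E:range} and $\m$ is a generic symbol of type $(r,s,k)$, then $\Der_0$ is spanned by $E$, $H^1_{>0}(\m,\bar\g)=0$, and
\[
H^2_{>0}(\m,\bar\g)=H^2_1(\m,\bar\g)\cong K_{s-1}.
\]
The last space has dimension $r\nu_s$.
\end{thm}

\begin{proof}
For $0\le p\le s-1$, let $A_p(w)$ be the space of linear maps $\alpha\colon R\to L_p$ such that
\[
\sum[v_i,\alpha\rho_i]=0\ \text{ in }\bar\g\quad\text{whenever}\quad\sum v_i\ot\rho_i\in\ker B .
\]
It contains the restriction to $R$ of every module map $I\to\bar\g$ of homogeneity $s-p$. We shall construct one $w$ for which $B$ is onto, $\Der_0=\C E$, and restriction to $R$ gives isomorphisms
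\begin{equation}\label{E:goal}
K_p\cong A_p(w)\quad(p\le s-2),\qquad K_{s-1}\op\{\delta_\xi:\xi\in V^*\}\cong A_{s-1}(w).
\end{equation}
Each form $w_a$ will depend on few variables and will test the locality of $\alpha$ on one subspace.

\textbf{1.} \emph{Construction of $w$.} Fix an integer $m\ge1$ and put $c=(s+2)(m+3s+1)$. Let $\mathcal U$ and $\mathcal H$ be the families of Lemma \ref{L:test}, so that $|\mathcal U|=O(r/m)$. Assume that $r\ge2c$ and
\begin{equation}\label{E:num}
(s+1)\big(|\mathcal U|\,r^{s-2}+1\big)\ \le\ k\ \le\ \min_{r-c\le r'\le r}\Big(\frac{d(r')}{r'}-r'\Big).
\end{equation}
The choice $m=1$ allows $C'r^{s-1}\le k\le r^s/(s(s+1))-C'r^{s-1}$. The choice $m=\lfloor r/(4s+8)\rfloor$ allows $C'r^{s-2}\le k\le r^s/C'$. Here $C'$ depends only on $s$, and for large $r$ the two ranges cover \eqref{E:range}.

Fix a basis $e^1,\dots,e^r$ of $V^*$, and let $J$ run over the $r^{s-2}$ words of length $s-2$ in this basis. Among the indices $1,\dots,k$ choose disjoint \emph{groups} of $s+1$ indices: one for each pair $(U,J)$ with $U\in\mathcal U$, and one more, called the \emph{plain} group.

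For each index $a$ choose a generic map $\pi_a\colon V\to\C^{2s}$ and a generic form $\bar w_a\in L_s(\C^{2s})^*$. If $a$ is in the group $(U,J)$, take a basis $\xi_l$ of $U$ and generic covectors $\eta_{al}$, and put
\[
w_a=\bar w_a\circ\pi_a+t\sum_l\xi_l\ot J\ot\eta_{al},\qquad
H_a=U^\perp\cap\ker\pi_a\cap\bigcap_l\ker\eta_{al}.
\]
For all other indices use the same formulas with $U=0$. In every case $w_a[H_a,L_{s-1}]=0$. Within a group, the annihilators of the $H_a$ form a direct sum in $(U^\perp)^*$.

Let $Z_a=\{z\in Z:z_a=0\}$. We claim that for small $t$:
\begin{enumerate}
\item[(a)] $B(Y(H_a))=H_a\ot Z_a$, and hence $w(L_s(H_a))=Z_a$;
\item[(b)] $w(L_s(H_a\cap H_b))=Z_a\cap Z_b$;
\item[(c)] $B(Y(H))=H\ot Z$, and hence $R+L_s(H)=L_s$, for all $H\in\mathcal H$ and for generic $H$ of each codimension $0,\dots,s$.
\end{enumerate}
The inclusions $\subset$ hold for all $t$. Each subspace of $V$ involved has codimension at most $c$. At $t=0$, the forms which are not required to vanish on it restrict to generic thin forms in the sense of Lemma \ref{L:thin}. That lemma and \eqref{E:num} give the equalities at $t=0$, and surjectivity is an open condition. Fix a small $t\ne0$.

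For $a$ in the group $(U,J)$, choose $u_{al}\in U^\perp\cap\ker\pi_a$ dual to the $\eta_{al}$. Then
\begin{equation}\label{E:test}
w_a[u_{al},x]=-t\,(\xi_l\ot J)(x),\qquad x\in L_{s-1}.
\end{equation}

For each group we also have
\begin{equation}\label{E:glue}
R\cap L_s(U^\perp)=\sum_aR\cap L_s(H_a).
\end{equation}
To see this, use \eqref{E:cover} to write an element of the left side as $\sum x_a$ with $x_a\in L_s(H_a)$. The vectors $w(x_a)\in Z_a$ have sum zero. Working one coordinate at a time, write $w(x_a)=\sum_bz_{ab}$ with $z_{ab}=-z_{ba}\in Z_a\cap Z_b$. By (b) these lift to $x_{ab}=-x_{ba}\in L_s(H_a\cap H_b)$. Now replace $x_a$ by $x_a-\sum_bx_{ab}$.

\textbf{2.} \emph{Elements of $A_p(w)$ extend to local maps.} Let $\alpha\in A_p(w)$, $\rho\in R\cap L_s(H_a)$ and $u\in V$. By \eqref{E:syz}, $By(u,\rho)\in H_a\ot Z_a$. By (a) we can subtract an element of $Y(H_a)$ from $y(u,\rho)$ to obtain an element of $\ker B$. It lies in $u\ot\rho+H_a\ot R$, and therefore
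\begin{equation}\label{E:key}
[u,\alpha\rho]\in[H_a,L_p]\quad\text{in }\bar\g .
\end{equation}
If $p=0$, take $u\notin H_a$ to get $\alpha\rho=0$. Then \eqref{E:glue} for the plain group gives $A_0(w)=0$.

Let $p\ge1$, let $a$ be in the group $(U,J)$, and take $u=u_{al}$. If $p=s-1$, apply $w_a$ to \eqref{E:key}. By \eqref{E:test} this gives $(\xi_l\ot J)(\alpha\rho)=0$. If $p\le s-2$, then \eqref{E:key} holds in $L$. Applying $\xi_l\ot J'\ot\eta_{al}$ gives $(\xi_l\ot J')(\alpha\rho)=0$ for every word $J'$ of length $p-1$. In both cases \eqref{E:glue} yields
\[
\alpha\big(R\cap L_s(U^\perp)\big)\subset U^\perp\ot V^{\ot(p-1)}\qquad(U\in\mathcal U).
\]
By (c), Lemma \ref{L:test} applies to each $V$-valued component of $\alpha$. We obtain an extension $\alpha\colon L_s\to V^{\ot p}$ with $\alpha(L_s(H))\subset H\ot V^{\ot(p-1)}$ for all $H$.

For generic $H$ of codimension $p$ we have $L_s=R+L_s(H)$, so each $\alpha x$ projects to a Lie element of $(V/H)^{\ot p}$. Thus $(1-\Pi)\alpha x$ is killed by every linear map $V\to\C^p$, and so it is zero. The extension therefore takes values in $L_p$, and it is local by Lemma \ref{L:local}(1).

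The local extension is unique. Indeed, by (c), a local map vanishing on $R$ has image in $L_p(H)$ for every generic hyperplane $H$.

\textbf{3.} \emph{The map $F_\alpha$.} Suppose first that $1\le p\le s-2$. Then $F_\alpha$ vanishes on $\ker B$, so $F_\alpha=\varphi B$ for some $\varphi\colon V\ot Z\to L_{p+1}$. By (c) and locality, $\varphi(H\ot Z)\subset L_{p+1}(H)$ for generic hyperplanes, and hence for all hyperplanes. So $\varphi(v\ot Z)\subset L_{p+1}(\C v)=0$, and $\alpha\in K_p$.

Now let $p=s-1$. Then $wF_\alpha$ vanishes on $\ker B$, so
\begin{equation}\label{E:rows}
w_aF_\alpha=\sum_b\varphi_{ab}\ot w_b\quad\text{on }Y,\qquad\varphi_{ab}\in V^*.
\end{equation}
Let $a$ be plain, so that $w_a$ kills the ideal generated by $H_a$. The left side of \eqref{E:rows} vanishes on $Y(H_a)$. By (a), $\varphi_{ab}|_{H_a}=0$ for $b\ne a$.

By locality, the left side also vanishes on $y(u,x)$ for $u\in V$ and $x\in L_s(H_a)$. There the right side equals $\sum_{b\ne a}\varphi_{ab}(u)w_b(x)$. By (a) again, $\varphi_{ab}=0$ for $b\ne a$.

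Finally, evaluate \eqref{E:rows} on $y(u,x)$ with $u\in H_a$ and $x\in L_s$. With $\Theta$ as in Lemma \ref{L:local}(3), this gives
\[
w_a\circ\big(\Theta(u)-\varphi_{aa}(u)\big)=0.
\]
The $\GL$-translates of $w_a$ span $L_s^*$, because this is an open condition which holds for $e^1\ot\dots\ot e^s$. Hence $\Theta(u)$ is scalar. The plain $H_a$ span $V$, so $F_\alpha=\xi\ot1$ for some $\xi\in V^*$. By \eqref{E:delta}, $\alpha+\delta_\xi/s\in K_{s-1}$, and the sum in \eqref{E:goal} is direct. This proves \eqref{E:goal}.

\textbf{4.} \emph{Graded derivations.} Let $A\in\mathfrak{gl}(V)$ preserve $R$. Then $w_aA$ is a combination of the $w_b$, and it vanishes on $L_s(H_a)$. By (a) it is a multiple of $w_a$. It follows that $w_a[Av,x]=0$ for $v\in H_a$ and $x\in L_{s-1}$.

Given $U\in\mathcal U$, choose $e^j\notin U$ and let $a$ be in the group $(U,(e^j)^{\ot(s-2)})$. By genericity there is $v_0\in H_a$ with $e^j(v_0)=1$. For $x=\ad_{v_0}^{s-2}u_{al}$ we find $w_a[Av,x]=t\,\xi_l(Av)$. Thus $AH_a\subset U^\perp$. The $H_a$ in the group span $U^\perp$, so $A$ preserves $U^\perp$. By Lemma \ref{L:test} with $q=1$, it preserves every subspace and is scalar.

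\textbf{5.} \emph{Generic symbols.} Over the open set where $B$ is onto, $A_p(w)$ and $\Der_0$ are kernels of maps of vector bundles. By semicontinuity, \eqref{E:goal} and $\Der_0=\C E$ hold for generic $w$.

The only derivations $L\to\bar\g$ of positive homogeneity are the $\delta_\xi$. They restrict injectively to $R$, so $H^1_{>0}=0$. Since $R$ generates $I$, a module map $h\colon I\to\bar\g$ is determined by $h|_R$. Those of homogeneity one correspond exactly to $A_{s-1}(w)$. So $H^2_1\cong K_{s-1}$ by \eqref{E:hopf}. Those of homogeneity at least $s$ vanish.

It remains to treat homogeneity $s-p$ with $1\le p\le s-2$. Here $h|_R$ is the restriction of some $\alpha\in K_p$, and $h$ equals the local map $\alpha_1$ on $L_{s+1}$. If $p<s-2$, the module condition gives $F_{\alpha_1}=0$. If $p=s-2$, it gives only $wF_{\alpha_1}=0$.

Suppose in the last case that $F_{\alpha_1}\ne0$. Then it is non-zero on $Y_{s+2}(H)$ for generic $H$ of dimension $s+2$, and it maps this space into $L_s(H)$. Taking independent subspaces $H$ shows that its rank is at least $\lfloor r/(s+2)\rfloor$. So the condition $wF_{\alpha_1}=0$ has codimension at least $k\lfloor r/(s+2)\rfloor$. Since $s\ge3$ we have $k\ge Cr$, and this codimension exceeds $s!\,r^2\ge\dim K_{s-2}$. A generic $w$ therefore admits no such $\alpha$.

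Thus $F_{\alpha_1}=0$ in all cases, and $\alpha=0$ by Lemma \ref{L:two}.
\end{proof}

\section{Flat and non-flat distributions}\label{S:darboux}

\begin{thm}\label{T:darboux}
There is an absolute constant $C$ with the following property. Let $s\in\{2,3,4\}$, let $k$ satisfy \eqref{E:range}, and let $\m$ be a generic symbol of type $(r,s,k)$. Then every smooth distribution with constant symbol $\m$ is flat.
\end{thm}

\begin{proof}
We have $\nu_s=0$. Apply Theorem \ref{T:cohom} and Proposition \ref{P:known}(1).
\end{proof}

In particular, any sub-Riemannian metric on such a distribution is locally bi-Lipschitz equivalent to its tangent group. We now show that the hypotheses cannot be relaxed much.

\begin{thm}\label{T:nonflat}
In each of the following cases, a symbol $\m$ of type $(r,s,k)$ is the symbol of a non-flat left-invariant distribution on a nilpotent Lie group:
\begin{enumerate}
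\item $k\,(k-1-d(r)/r)>r^2$;
\item $s\ge3$, $k\le\ell_{s-1}/(2r)$, and $r$ is large compared with $s$;
\item $s$ exceeds an absolute constant, and $\m$ is as in Theorem \ref{T:cohom}.
\end{enumerate}
\end{thm}

No genericity is required in (1) and (2). Condition (1) holds for $k\ge r^s/(s(s+1))+Cr^{s-1}$. In step two it holds as soon as $k\ge(r-1)(r-2)/6+8$.

\begin{proof}
Let $h\colon I\to L$ be a linear map which lowers the length by one and vanishes on $L_{\ge s+2}$. Suppose that $I_h=\{x-hx:x\in I\}$ is an ideal. The components of greatest length of the elements of $I_h$ span $I$. Hence $V$ defines a left-invariant distribution with symbol $\m$ on the nilpotent group of $L/I_h$.

The Maurer--Cartan form of this group is an adapted coframe. Up to sign, the homogeneity one part of its curvature is the cocycle attached to $h\bmod I$ by \eqref{E:hopf}. If the distribution is flat, Proposition \ref{P:known}(3) shows that $h\bmod I$ is the restriction of a derivation $L\to\m\op\Der_0$ of homogeneity one. These derivations form a space of dimension at most $r^3$.

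(1) Let $z$ run over a basis of a complement of $R$ in $L_s$. Let $\lambda\in L_{s+1}^*$ vanish on $[V,R+\R z]$. Put $h=\lambda\ot z$ on $L_{s+1}$ and $h=0$ on $R$. Then $I_h$ is an ideal. Modulo $I$, these maps span a space of dimension at least
\[
k\big(\ell_{s+1}-r(\ell_s-k+1)\big)=k\big(rk-r-d(r)\big)>r^3 .
\]
So one of them gives a non-flat distribution.

(2) The space $\{x\in L_{s-1}:[V,x]\subset R\}$ has dimension at least $\ell_{s-1}/2$. Let $x$ run over a basis of it, and let $\lambda\in R^*$ vanish on $[V,x]$. Put $h=\lambda\ot x$ on $R$ and $h=0$ on $L_{>s}$. Again $I_h$ is an ideal. These maps span a space of dimension at least $\frac12\ell_{s-1}(\ell_s-k-r)>r^3$.

(3) For $0\ne\alpha\in K_{s-1}$ put $h=\alpha$ on $R$ and $h=\alpha_1$ on $L_{s+1}$. By Theorem \ref{T:cohom} the class of $h$ is non-zero. The space $I_h$ is an ideal provided that
\begin{equation}\label{E:obs}
\alpha_1[V,\alpha_1L_{s+1}]=0.
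\end{equation}

The module $V^{\ot s}$, and hence $Y_s$, has at most $\sqrt{2^ss!}$ irreducible summands. So some irreducible $Y'\subset Y_s$ satisfies
\[
\dim\Hom_\GL(L_s,Y')\ge\nu_s/\sqrt{2^ss!}>(s+1)^6
\]
when $s$ is large. Fix $\xi\ne0$, and consider the maps $\alpha$ given by $\xi\ot\Hom_\GL(L_s,Y')$ in Lemma \ref{L:local}(4). They satisfy $(1\ot\alpha)Y\subset Y'$. Their values therefore lie in the span $P\subset L_{s-1}$ of the contractions of $Y'$ in the first slot.

By Pieri's rule, $P$ has at most $s$ irreducible summands, and $V\ot V\ot P$ has at most $(s+1)^3$. We have $\alpha_1=(\xi\ot1)T$, where $T\colon L_{s+1}\to V\ot[V,P]$ is equivariant and depends linearly on $\alpha$. The restriction of $T$ to $[V,[V,P]]$ lies in a space of dimension at most $(s+1)^6$. It vanishes for some $\alpha\ne0$, and this $\alpha$ satisfies \eqref{E:obs}.
\end{proof}

\section{Generic symbols of arbitrary step}\label{S:finite}

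Even when the second cohomology is large, the Bianchi identity can leave only finitely many free constants.

\begin{thm}\label{T:finite}
For every $s\ge2$ there is a constant $C$ with the following property. Let $\m$ be a generic symbol of type $(r,s,k)$, where
\[
Cr^{s-1}\le k\le\ell_s-Cr^{s-1}.
\]
Then $\Der_0=\R E$, and every distribution with constant symbol $\m$ is real analytic in suitable coordinates. Moreover, there is a finite list of components of $\kappa$ and of its iterated derivatives, depending only on $\m$, whose values at one point determine the germ of the distribution up to equivalence.
\end{thm}

We complexify for the algebraic part of the proof, and begin with a dimension count.

\begin{lem}\label{L:codim}
Let $r\ge4$, $k\ge2r$ and $t=\lfloor r/4\rfloor$. Let $L'\subset L_s$ have codimension less than $r$. Let $\Delta\colon L'\to L_s$ be linear, and suppose that $\Delta-\lambda$ has rank at least $r-3$ for every $\lambda\in\C$. Then the surjections $w$ with $\Delta(R\cap L')\subset R$ form a set of codimension at least $t\,(\min(k,\ell_s-k)-r)$.
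\end{lem}

\begin{proof}
Let $W$ be the span of the $w_a$. The condition says that $W\Delta\subset W|_{L'}$. Call a set of forms $f_i\in W$ \emph{free} if the functionals $f_i|_{L'}$ and $f_i\Delta$ are jointly independent.

Suppose that $W$ contains a free set of size $t$. The maps for which $w_1,\dots,w_t$ is free are dense in the $\GL(Z)$-orbit of $w$, so it is enough to count those. Modulo their $2t$ functionals, the other $k-t$ forms have rank at most $k-2t$ on $L'$. This has codimension at least $t(\dim L'-k)$.

Otherwise take a maximal free set, and let $S$ be the span of its functionals. For every $f\in W$, the functionals $f|_{L'}$ and $f\Delta$ are dependent modulo $S$. The map $f\mapsto f|_{L'}\bmod S$ has rank at least two, so $f\Delta\equiv\lambda f$ for a single $\lambda$. Thus $w(\Delta-\lambda)$ has rank at most $2t-2$. This has codimension at least $(k-2t+2)(r-1-2t)-1\ge t(k-r)$.
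\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
\textbf{1.} \emph{The prolongation.} Let $H\subset V$ have codimension at most one, and let $A\colon H\to V$ be non-zero. We claim that the induced derivation $L_s(H)\to L_s$ has rank at least $r-3$. This is clear if $A$ is scalar. Otherwise choose $u$ with $u$ and $Au$ independent. For $v\in H$ outside their span, the image of $\ad_u^{s-1}v$ contains the word $(Au)u^{s-2}v$. So it is non-zero, which proves the claim.

Lemma \ref{L:codim} now shows that a generic $R$ is preserved by no non-scalar element of $\mathfrak{gl}(V)$. Also, for $\xi\ne0$ the condition $\delta_\xi R=0$ has codimension at least $\dim R>r$. Hence $\Der_0=\C E$, and $\p$ is injective on $C^1_{>0}(\m,\bar\g)$.

\textbf{2.} \emph{The twisted differential.} Regard $0\ne\xi\in V^*$ as a character of $\m$. Then $\p_\xi=\p+\xi\wedge{}$ is the differential for the twisted action $x\cdot y=[x,y]+\xi(x)y$. We claim that, for generic $w$ and all $\xi\ne0$, it is injective on $\mathcal N$.

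Let $\kappa\in\mathcal N$ satisfy $\p_\xi\kappa=0$. Choose $e\in V$ with $\xi(e)=1$, and put $H=\ker\xi$. The element $e$ acts invertibly on twisted cochains and trivially on their cohomology. So $\kappa=\p_\xi\varphi$ for some $\varphi$. It suffices to show that $\varphi$ can be chosen of positive homogeneity. Indeed, the differential of its lowest component then lies in $\mathcal N\cap\operatorname{im}\p=0$, and part 1 forces $\varphi=0$.

We may change $\varphi$ by an element of $\p_\xi\bar\g$, and we may discard its part of positive homogeneity. Since $1+\ad_e$ is invertible, we may thus assume that $\varphi\colon\m\to\m$ does not lower the length, that $\varphi(e)=0$, and that $\p_\xi\varphi$ has positive homogeneity. One such cochain is the non-positive part $\varphi^0$ of $-\p_\xi(E+e)$. It satisfies $\varphi^0(v)=v+[e,v]$ for $v\in H$. We must show that $\varphi$ is a multiple of $\varphi^0$.

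Lift the components of $\varphi|_H$ to maps $\gamma_j\colon H\to L_j$, $1\le j\le s$. Let $\gamma\colon L\to L$ be the derivation for the twisted action with $\gamma e=0$ and $\gamma|_H=\sum\gamma_j$. By induction on $q$, for $x\in L_q$ the image of $\gamma x$ in $\m$ agrees with $\varphi(x)$ up to terms of length less than $q$. So the length preserving part $\Delta$ of $\gamma$ satisfies $\Delta R\subset R$.

The ideal $\mathfrak k\subset L$ generated by $H$ is the free Lie algebra on $\bigoplus_{i\ge0}\ad_e^iH$. On $\mathfrak k$ the map $\Delta$ is an ordinary derivation. From $\gamma\ad_e=(1+\ad_e)\gamma$ we obtain
\[
\Delta(\ad_e^iv)=\sum_j\binom i{j-1}\ad_e^{\,i+1-j}\gamma_jv,\qquad v\in H .
\]
For $\varphi^0$ this gives $\Delta=s$ on $L_s$. The space $L'=L_s\cap[\mathfrak k,\mathfrak k]$ has codimension $r-1$ in $L_s$, and $\Delta|_{L'}$ depends only on $\xi$, $e$ and $\gamma_1,\dots,\gamma_{s-1}$.

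If one of these $\gamma_j$ is non-zero, then $\Delta|_{L'}$ has rank at least $r-3$. For $\gamma_1\ne0$ this follows from part 1. Otherwise let $j$ be the least index with $\gamma_j\ne0$. For $a\in H^{\ot(s-j)}$ we have $\Delta(\ad_a\ad_e^{j-1}v)=\ad_a\gamma_jv$, and these elements span a space of dimension at least $r-1$.

Consequently Lemma \ref{L:codim} applies to $\Delta|_{L'}$, unless $(\gamma_1,\dots,\gamma_{s-1})$ comes from a multiple of $\varphi^0$. The data $(\xi,e,\gamma_1,\dots,\gamma_{s-1})$ depend on $O(r^s)$ parameters. For large $C$ this is less than the codimension in the lemma. So for generic $w$, after subtracting a multiple of $\varphi^0$, we have $\gamma_1=\dots=\gamma_{s-1}=0$ and $\Delta L'=0$.

For generic $w$ we also have $R+L'=L_s$ for all $\xi$, since failure for a given $\xi$ has codimension $\dim L'-k+1>r$. Hence $\gamma_sH\subset\Delta L_s\subset R$. Thus $\varphi|_V=0$, and then $\varphi=0$ by the comparison with $\gamma$ above. The claim follows.

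\textbf{3.} \emph{A finite dimensional module.} Let $\mathcal M$ be the graded $U(\m)$-module generated by $\mathcal N^*$, whose relations are the components of the left side of \eqref{E:bianchi}. A homomorphism from $\mathcal M$ to the character $\xi$ is the same as an element of $\mathcal N\cap\ker\p_\xi$. By part 2, the finitely generated $S(V)$-module $\mathcal M/[\m,\m]\mathcal M$ is supported at the origin. It is therefore finite dimensional.

This implies $\dim\mathcal M<\infty$, by a module version of Tanaka's finiteness criterion \cite[Theorem 11.1]{Tan}. To prove it, use induction on $\dim[\m,\m]$. Let $0\ne z\in[\m,\m]$ be homogeneous and central. By induction $\mathcal M/z\mathcal M$ is finite dimensional, so $\mathcal M$ is finitely generated over $\C[z]$. On the finite dimensional $\m$-module $\mathcal M/(z-1)\mathcal M$, the element $z$ is the identity and has trace zero. So this module vanishes. Hence $\mathcal M$ is a torsion $\C[z]$-module, and it is finite dimensional.

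\textbf{4.} \emph{The structure equations.} Consider the functions $\hat x_1\cdots\hat x_i\lambda(\kappa)$, with homogeneous $x_j\in\m$ and $\lambda\in\mathcal N^*$. Give each the weight equal to the homogeneity of the component $\lambda$ plus the lengths of the $x_j$. By \eqref{E:comm} and \eqref{E:bianchi}, these functions satisfy the relations of $\mathcal M$ up to universal polynomials in functions of smaller weight.

Choose functions $f=(f_1,\dots,f_\ell)$ among them which represent a basis of $\mathcal M$. By induction on the weight, all the others are universal polynomials in $f$. Therefore
\[
df=P(f)\,\omega,\qquad d\omega=Q(f)(\omega\wedge\omega),
\]
where the polynomial maps $P$ and $Q$ do not depend on the distribution. In exponential coordinates for the fields $\hat x$, these become polynomial ordinary differential equations along the rays. So $f$ and $\omega$ are analytic and are determined by the value of $f$ at the origin. The form $\omega$ determines the distribution.
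\end{proof}

\section{Constant curvature spaces}\label{S:const}

Let $\m$ be as in Theorem \ref{T:darboux}, and put $n=\dim\m$. Since $\Der_0=\R E$, the real algebraic group $\Aut_{\gr}(\m)$ is the product of the dilations $\R_+$ and a finite group $F$. Fix any inner product $\sigma$ on $V$, and let $G_0\subset F$ be its stabilizer.

Morimoto's Cartan connection \cite{Mor,AMS} for the metric symbol $(\m,\sigma)$ is then a canonical coframe on a $G_0$-covering of the manifold. We say that the structure has \emph{constant curvature} if the curvature function of this coframe is locally constant.

We also write $\sigma$ for the left-invariant metric on $N$. A covector $\xi\in V^*$ defines a homomorphism $\xi\colon N\to\R$. For $\xi\ne0$ consider the following analogue of the hyperbolic half-space:
\[
N_\xi=\big(\{x\in N:\xi(x)>0\},\ \xi(x)^{-2}\sigma\big).
\]

\begin{thm}\label{T:const}
Let $M$ be a connected sub-Riemannian manifold.
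\begin{enumerate}
\item $M$ has constant metric symbol $(\m,\sigma)$ if and only if it is locally isometric to open subsets of $N$ with metrics $e^{2f}\sigma$. The local isometries between such metrics come from $N\rtimes(\R_+\times G_0)$.
\item Such an $M$ has constant curvature if and only if it is locally isometric to $(N,\sigma)$ or to some $N_\xi$. The only local isometries between different models are between $N_\xi$ and $N_{\xi'}$ with $\xi'\in G_0\xi$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{T:darboux} we may identify the distribution locally with the flat one. The metric becomes a function with values in the orbit of $\sigma$ under $\R_+\times F$. This orbit is a finite union of rays, so locally the function stays on one ray. An element of $F$ carries this ray to $\R_+\sigma$. The converse is clear, and the statement on isometries follows from Proposition \ref{P:known}(2).

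(2) If the curvature is locally constant, the canonical coframe is locally the Maurer--Cartan form of a Lie group. So there is an $n$-dimensional locally transitive algebra $\mathfrak h$ of Killing fields, and $\mathfrak h\subset\bar\g$. If $\mathfrak h=\m$, then $f$ is constant and can be removed by a dilation.

Otherwise $\mathfrak h\cap\m$ has codimension one in the nilpotent algebra $\m$. It therefore equals $\ker\xi\op[\m,\m]$ for some $0\ne\xi\in V^*$. Since $\ad E$ is invertible on $\m$, after conjugation by $N$ we may assume that $E\in\mathfrak h$. The open orbits of $\mathfrak h$ are the half-spaces $\pm\xi>0$, and its invariant metrics in the conformal class are the constant multiples of $\xi^{-2}\sigma$. Rescaling $\xi$ gives $N_\xi$.

Conversely, each model is homogeneous under a connected group, so its curvature is locally constant. By (1), a local isometry from $N_\xi$ to $N_{\xi'}$ has the form $x\mapsto g\cdot\lambda a(x)$ with $g\in N$, $\lambda\in\R_+$ and $a\in G_0$. It pulls the metric back to
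\[
\lambda^2\big(\xi'(g)+\lambda\xi'(ax)\big)^{-2}\sigma .
\]
This equals $\xi^{-2}\sigma$ if and only if $\xi'(g)=0$ and $\xi'\circ a=\pm\xi$. It never equals $\sigma$. Since $-1\in G_0$, the last statement follows.
\end{proof}

\begin{rem}
In the decomposition of \cite[Theorem 3]{AMS}, the $H^2$-part of the harmonic curvature vanishes here, and the $H^1$-part is $V^*$. The models are thus in bijection with $H^2_{>0}(\m,\m)/G_0$. The definition in \cite{AMS} asks the curvature to be constant on the whole bundle. For the full group $G_0$ this leaves only $N$, since no isometry of $N_\xi$ fixes a point and acts there as $-1$ on the distribution.
\end{rem}

Constancy of the symbol also restricts the topology. We use Alexandre's extension of Fried's theorem \cite{Ale}: for a closed connected manifold modelled on the similarities of a Carnot group $N$, either the developing map is a diffeomorphism onto $N$, or the holonomy fixes a point and the developing map covers its complement.

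\begin{thm}
A closed connected manifold carrying a distribution with constant symbol $\m$ is finitely covered by a nilmanifold $\Gamma\backslash N$ or by $S^1\times S^{n-1}$.
\end{thm}

\begin{proof}
By Theorem \ref{T:darboux} and Proposition \ref{P:known}(2), the manifold is modelled on the similarity group $N\rtimes(\R_+\times F)$. In the first case of Alexandre's theorem the holonomy group acts freely on $N$. A similarity with ratio different from $1$ has a fixed point, so the holonomy lies in $N\rtimes F$. It meets $N$ in a lattice of finite index.

In the second case the universal cover is the complement of a point in $N$, and the holonomy is conjugate to a discrete cocompact subgroup of $\R_+\times F$. It has a subgroup of finite index generated by one dilation. The quotient by this subgroup is $S^1\times S^{n-1}$.
\end{proof}

By Malcev's criterion the first case requires a rational form of $\m$. It therefore occurs for only countably many isomorphism types.

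\section{Appendix --- Two general position lemmas}

Call a form on $L_s$ \emph{thin} if it equals $\bar w\circ\pi$ for some $\pi\colon V\to\C^{2s}$ and $\bar w\in L_s(\C^{2s})^*$. It is \emph{generic} if the pair $(\pi,\bar w)$ is generic. The exchange argument in the next proof is due to \AA dlandsvik and Nenashev; see \cite{Nen} and the stationarity lemma of \cite{BC}. We adapt it to the reducible module $Y$.

\begin{lem}\label{L:thin}
Let $r\ge2s$ and $k\le d(r)/r-r$. For generic thin forms $w_1,\dots,w_k$, the map $B\colon Y\to V\ot\C^k$ is onto.
\end{lem}

\begin{proof}
For a thin form $f$ put $X(f)=\{(\xi\ot f)|_Y:\xi\in V^*\}\subset Y^*$. We must show that $\sum X(w_a)$ has dimension $rk$.

First let $Q\subset Y^*$ be a proper submodule. We claim that for generic $f$ the map $V^*\to Y^*/Q$ is injective. Equivalently, $(1\ot f)Y'=V$, where $Y'=Q^\perp\ne0$.

The module $Y'$ contains a non-zero element which is multilinear in $e_1,\dots,e_{s+1}$. By cyclic invariance, its term $e_{s+1}\ot x$ is non-zero. Choose a form $f'$ with $f'(x)=1$ which vanishes on all weight spaces except that of $x$. For $j>s$, replace $e_{s+1}$ by $e_j$ and apply $1\ot f'$; the result is $e_j$. Let $f''$ be the copy of $f'$ on the letters $e_{s+1},\dots,e_{2s}$. In the same way it produces the $e_j$ with $j\le s$. By weights, each of the two forms contributes zero on the elements used for the other. So the thin form $f'+f''$ has the required property, and the claim follows.

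Write $P(f_1,\dots,f_i)=\sum X(f_j)$, and let $a_i=\dim X(f)\cap P(f_1,\dots,f_i)$ for generic thin forms. Then $0=a_0\le a_1\le\dots\le r$. Suppose that $0<a_i=a_{i+1}$ and $ir<d(r)$. Adding a generic form does not change the intersection, so we may exchange the $f_j$ one at a time:
\[
X(f)\cap P(f_1,\dots,f_i)=X(f)\cap P(f'_1,\dots,f'_i).
\]
By continuity, this non-zero space lies in the intersection $Q$ of all the spaces $P(f'_1,\dots,f'_i)$ of maximal dimension. But $Q$ is a proper submodule independent of $f$, which contradicts the claim.

So once the sequence $a_i$ is positive, it increases strictly while $ir<d(r)$. If $a_{k-1}>0$, then $a_{k+r-1}>r$, which is impossible. Hence $a_{k-1}=0$.
\end{proof}

The second lemma shows that locality can be tested on few subspaces.

\begin{lem}\label{L:test}
Let $m\ge1$ and $m'=m+s+1$, with $(s+2)m'\le r$. There are a family $\mathcal U$ of at most $2(s+1)(s+2)\lceil r/m\rceil$ subspaces of $V^*$ of dimension at most $m'$, and a finite family $\mathcal H$ of subspaces of $V$ of codimension at most $(s+2)m'$, with the following property.

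Let $1\le q\le s$, and let $R\subset L_q$ satisfy $R+L_q(H)=L_q$ for all $H\in\mathcal H$. Let $f\colon R\to V$ be linear, with $f(R\cap L_q(U^\perp))\subset U^\perp$ for all $U\in\mathcal U$. Then $f$ extends to a local map $L_q\to V$.
\end{lem}

\begin{proof}
Write $V^*=V_0\op V_1\op\dots\op V_l$, where $\dim V_0=s+1$, $\dim V_i\le m$ for $i\ge1$, and $l\le\lceil r/m\rceil$. Put $P_i=V_0\op V_i$ for $i\ge1$. For each $i$ choose embeddings $\iota_0,\dots,\iota_{s+1}\colon P_i\to V^*$ whose images form a direct sum, with $\iota_0$ the inclusion. Let $H_i$ be the annihilator of this sum, and put $\mathcal H=\{H_i\}$.

In a basis of $P_i$, let $A_1$ be an endomorphism with kernel $\C(1,\dots,1)$. Let $A_2$ be diagonal, with the reciprocals of distinct primes as entries. The lines $A_2^{-j}\ker A_1$, $j\ge0$, are Zariski dense in the projective space of $P_i$. Let $\mathcal U$ consist of the graphs
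\[
\Gamma_{ab}(A)=\{\iota_a\xi+\iota_bA\xi:\xi\in P_i\},\qquad a\ne b,\quad A\in\{A_1,A_2\},
\]
for all $i$.

For a map $f\colon L_q\to V$, call $U\subset V^*$ \emph{good} if $f(L_q(U^\perp))\subset U^\perp$. Sums of good subspaces are good, and the good lines form a Zariski closed set. By \eqref{E:cover} we also have the following rule.
\begin{itemize}
\item[($*$)] If $U$ lies in $s+1$ good subspaces whose images in $V^*/U$ form a direct sum, then $U$ is good.
\end{itemize}

\textbf{1.} \emph{If the graphs attached to $P_i$ are good, then all lines in $P_i$ are good.} Suppose that $S\subset P_i$ is a subspace with all $\iota_bS$ good. Fix $a$. The $s+1$ good subspaces $\Gamma_{ab}(A)+\iota_bS$, $b\ne a$, contain $\iota_a(A^{-1}S)$ and form a direct sum modulo it. So $\iota_a(A^{-1}S)$ is good by ($*$). Starting from $S=0$, we obtain a dense set of good lines in $P_i$.

\textbf{2.} \emph{If all lines in all the $P_i$ are good, then $f$ is local.} Assume by induction that all lines in $V_0\op\dots\op V_{i-1}$ are good. Let $\xi'$ lie in this space and let $0\ne\xi''\in V_i$. Choose $\zeta_0,\dots,\zeta_s\in V_0$ so that the $\xi'+\zeta_j$ are independent. The planes $\langle\xi'+\zeta_j,\xi''-\zeta_j\rangle$ are good, and ($*$) shows that the line of $\xi'+\xi''$ is good. Thus all lines are good, and so are all subspaces.

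\textbf{3.} Now let $f$ be as in the statement, and extend it arbitrarily to $L_q$. We identify it with its transpose $\xi\mapsto\xi f$. By hypothesis, $R^\perp\subset L_q^*$ restricts injectively to each $L_q(H_i)$.

Let $\xi$ lie in a graph $U$ attached to $P_i$. Then $\xi f$ agrees on $L_q(U^\perp)$ with an element $\psi_i(\xi)\in R^\perp$. This element is determined by its restriction to $L_q(H_i)$. So $\psi_i$ extends to a linear map $V^*\to R^\perp$. The graphs attached to $P_i$ are good for $f-\psi_i$, and by part 1 so are all lines in $P_i$.

For $\zeta\in V_0$, the forms $\psi_i(\zeta)$ and $\psi_j(\zeta)$ both agree with $\zeta f$ on $L_q(\ker\zeta)$. This space contains $L_q(H_i)$, so they are equal. The maps $\psi_i|_{P_i}$ therefore glue to a linear map $\psi\colon V^*\to R^\perp$. The map $f-\psi$ agrees with $f$ on $R$, and it is local by part 2.
\end{proof}

\begin{thebibliography}{99}

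\bibitem{AMS} D. Alekseevsky, A. Medvedev, J. Slov\'ak, \emph{Constant curvature models in sub-Riemannian geometry}, J. Geom. Phys. 138 (2019), 241--256.

\bibitem{Ale} R. Alexandre, \emph{Geodesic convexity and closed nilpotent similarity manifolds}, arXiv:2003.03169.

\bibitem{BC} A. T. Blomenhofer, A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{CS} A. \v Cap, J. Slov\'ak, \emph{Parabolic Geometries I}, Amer. Math. Soc., 2009.

\bibitem{GKMV} M. Godoy Molina, B. Kruglikov, I. Markina, A. Vasil'ev, \emph{Rigidity of 2-step Carnot groups}, arXiv:1603.00373.

\bibitem{Gro} E. Grong, \emph{Model spaces in sub-Riemannian geometry}, Comm. Anal. Geom. 29 (2021).

\bibitem{Jel} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. Lond. Math. Soc. 100 (2019), 249--272.

\bibitem{Kru} B. Kruglikov, \emph{Prolongation rigidity of sub-free Lie algebras}, arXiv:2603.01643.

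\bibitem{LOW} E. Le Donne, A. Ottazzi, B. Warhurst, \emph{Ultrarigid tangents of sub-Riemannian nilpotent groups}, Ann. Inst. Fourier 64 (2014), 2265--2282.

\bibitem{LY} E. Le Donne, R. Young, \emph{Carnot rectifiability of sub-Riemannian manifolds with constant tangent}, arXiv:1901.11227.

\bibitem{Mor} T. Morimoto, \emph{Cartan connection associated with a subriemannian structure}, Differential Geom. Appl. 26 (2008), 75--78.

\bibitem{Nen} G. Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of equal degrees}, C. R. Math. 355 (2017), 272--276.

\bibitem{Pan} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem{Sha} I. R. Shafarevich, \emph{Deformations of commutative algebras of class 2}, Algebra i Analiz 2 (1990), 178--196.

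\bibitem{Tan} N. Tanaka, \emph{On differential systems, graded Lie algebras and pseudo-groups}, J. Math. Kyoto Univ. 10 (1970), 1--82.

\bibitem{Yam} K. Yamaguchi, \emph{Differential systems associated with simple graded Lie algebras}, Adv. Stud. Pure Math. 22 (1993), 413--494.

\end{thebibliography}

\end{document}
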